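\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand\R{{\mathbb R}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\bx{{\bf x}}
\def\cP{{\cal P}}
\def\spr{{\rm spr}}
\def\tr{{\rm tr}}
\newcommand\E{\mathop{\mathbb E}\nolimits}
\renewcommand\P{\mathop{\mathbb P}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \medskip}

\title{\bf Which Demand Graphs Admit Cheeger-type Approximation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An algorithm for the nonuniform sparsest cut problem achieves {\em Cheeger-type approximation} if it finds a cut of normalized sparsity $O(\sqrt{opt})$. Trevisan showed that the Goemans-Linial semidefinite program gives sparsity $8\sqrt{opt}$, in polynomial time, when the demand graph $H$ has rank one. We improve the class of demand graphs, the constant, and the running time in this theorem.

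We determine the demand graphs for which the Goemans-Linial relaxation gives Cheeger-type approximation. The only obstruction is a partition that separates a small fraction of the demand and spreads this fraction thinly over its parts. In terms of a parameter $\kappa(H)$ that measures the obstruction, and is at most 2 in rank one, we find a cut of sparsity $O(\kappa^{1/2}(\log 2\kappa)^{1/4}\sqrt{opt}+\kappa\cdot opt)$. The coefficient of $\sqrt{opt}$ is tight for the relaxation, and no family with unbounded $\kappa$ has a Cheeger-type rounding.

For rank-1 demands we find a cut of sparsity $\frac{2\sqrt2}{\pi}\sqrt{opt}+5\,opt$. The constant $2\sqrt2/\pi=0.900\ldots$ is optimal for the relaxation and, under the Small-Set Expansion Hypothesis, for all polynomial time algorithms.

We also achieve Cheeger-type approximation for all rank-1 demands in nearly-linear time.
\end{abstract}

\section{Introduction}

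An instance of the nonuniform sparsest cut problem is a pair of undirected weighted graphs $G,H$ on a set $V$ of $n$ vertices. We call $H$ the {\em demand graph}. Self-loops are allowed and, unless we say otherwise, each graph is scaled to be a symmetric probability distribution on $V\times V$. For $S\subseteq V$ we write
\[ G(S):=\sum_{u,v}G(u,v)\,|1_S(u)-1_S(v)| . \]
The {\em sparsity} of $S$ is $G(S)/H(S)$. Its minimum over the cuts with $H(S)>0$ is denoted by $\sigma(G,H)$, or by $opt$. A {\em Cheeger-type approximation} finds a cut of sparsity $O(\sqrt{opt})$ whenever $opt\le1$.\footnote{If $H$ has no self-loops, then some single vertex has sparsity at most 1. With self-loops $opt$ can be arbitrarily large, which is why our bounds include a term linear in $opt$.}

We say that $H$ has {\em rank one} if $H(u,v)=\mu(u)\mu(v)$ for a distribution $\mu$, and we then write $H=\mu\otimes\mu$. When $\mu$ is the degree distribution of $G$, Cheeger's inequality \cite{AM85,A86} gives a Cheeger-type approximation in nearly-linear time. Trevisan \cite{T13} obtained sparsity $8\sqrt{opt}$ in polynomial time for every $\mu$, and hence $O(\sqrt{opt})$ for graphs whose cuts are approximated by those of a rank-1 graph. He also proved that Cheeger-type approximation for general $H$ is Unique-Games-hard and cannot come from the Goemans-Linial relaxation.

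Krauthgamer and Wagner \cite{KW14} extended the rank-1 result to cuts that must separate two given vertices. The bounds of \cite{KMP14} and \cite{GS13} allow any $H$, but they depend on the conductance of $G$ and on higher generalized eigenvalues, respectively. The $O(\sqrt{\log n})$-approximations of \cite{ARV09,CNR24} say nothing when $opt$ is a constant. This leaves three questions: {\em for which $H$ is Cheeger-type approximation possible, with what constant, and how quickly?}

For a partition $\cP$ of $V$, define its {\em weight} and its {\em spread} by
\[ w(\cP):=\frac12\sum_{P\in\cP}H(P), \qquad \spr(\cP):=\frac{w(\cP)}{\max_{P\in\cP}H(P)} . \]
The weight is the fraction of the demand that $\cP$ separates. The spread is large when no part meets much of the separated demand. Our parameter is
\[ \kappa(H):=\max_{\cP:\ w(\cP)>0}\ \min\left\{\frac1{w(\cP)},\ \spr(\cP)\right\} , \]
and it lies between $1$ and $n/2$.

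\paragraph{Positive Results.} For every $G$ and $H$ we find a cut of sparsity
\[ O\left(\kappa^{1/2}(\log2\kappa)^{1/4}\sqrt{opt}+\kappa\cdot opt\right), \]
where $\kappa=\kappa(H)$ (Theorem \ref{th:main}). The parameter is bounded for rank-1 graphs, for small-set expanders, for graphs with a bounded vertex cover, for graphs whose edge weights are distinct powers of two, and for averages of boundedly many such graphs. Many of these, such as two disjoint cliques of equal weight, have no rank-1 approximation.

For rank-1 demands we replace $8\sqrt{opt}$ by $\frac{2\sqrt2}\pi\sqrt{opt}+5\,opt$ (Theorem \ref{th:one}). A second algorithm, which solves no semidefinite program, gives Cheeger-type approximation for rank-1 demands in nearly-linear time (Theorem \ref{th:fast}). This covers uniform sparsest cut in irregular graphs, a case for which \cite{T13} notes the lack of such an algorithm.

\paragraph{Negative Results.} If $\kappa$ is unbounded on a family of demand graphs, then the Goemans-Linial relaxation has no Cheeger-type rounding on that family (Theorem \ref{th:nec}). Bounded $\kappa$ is therefore {\em necessary and sufficient}. We give similar characterizations for the Leighton-Rao and spectral relaxations (Theorem \ref{th:others}). Integrality gaps match both the constant $2\sqrt2/\pi$ and the factor $\kappa^{1/2}(\log2\kappa)^{1/4}$ (Theorems \ref{th:gap} and \ref{th:tight}).

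Under the Small-Set Expansion Hypothesis, no polynomial time algorithm improves on $2\sqrt2/\pi$ (Theorem \ref{th:sse}). Hardness of order $\sqrt{opt}$ is due to Raghavendra, Steurer and Tulsiani \cite{RST12}. Their theorem, as stated, compares expansion $\epsilon$ with Gaussian noise $\epsilon/2$, and so it gives a constant that is smaller by a factor of $\sqrt2$.

Two limitations remain. The nearly-linear time algorithm does not attain the optimal constant. Also, our characterization concerns the relaxation: against arbitrary algorithms we prove hardness only when $\kappa$ grows polynomially with the size of $H$ (Theorem \ref{th:hard}).

\section{Relaxations and Their Cheeger Constants}

We write $\E_G d$ for $\sum_{u,v}G(u,v)d(u,v)$, and $\nu(u):=\sum_vH(u,v)$ for the degree distribution of $H$. Note that $H(S)\le2\nu(S)$. Each of the following relaxations minimizes $\E_Gd$ subject to $\E_Hd=1$, over a class of functions $d$.
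\begin{itemize}
\item In the {\em Leighton-Rao} relaxation \cite{LR99}, of value $lp$, the function $d$ is a semimetric.
\item In the {\em spectral} relaxation, of value $spec$, we have $d(u,v)=(x_u-x_v)^2$ with $x\in\R^V$.
\item In the {\em Goemans-Linial} relaxation, of value $sdp$, we have $d(u,v)=\|\bx_u-\bx_v\|^2$ for vectors $\bx_u$, and $d$ must also be a semimetric.
\end{itemize}
As is customary, we ignore the arbitrarily small error made in solving them. For a relaxation of value $rel$, put
\[ C_{rel}(H):=\sup_G\frac{\min\{1,\sigma(G,H)\}}{\sqrt{rel(G,H)}} , \]
where $G$ may have extra vertices, which carry no demand. A relaxation has a {\em Cheeger-type rounding} on a family of demand graphs if $C_{rel}$ is bounded on the family.

\section{Rounding the Goemans-Linial Relaxation}

Our two rounding results are the following. All our algorithms are randomized and succeed with high probability.

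\begin{theorem}\label{th:main}
Given arbitrary graphs $G,H$, one can find in polynomial time a cut of sparsity
\[ O\left(\kappa^{1/2}(\log2\kappa)^{1/4}\sqrt{sdp}+\kappa\cdot sdp\right), \]
where $\kappa=\kappa(H)$. In particular, $C_{sdp}(H)=O(\kappa^{1/2}(\log2\kappa)^{1/4})$.
\end{theorem}

\begin{theorem}\label{th:one}
Given an arbitrary graph $G$ and a rank-1 graph $H$, one can find in polynomial time a cut of sparsity at most $\frac{2\sqrt2}\pi\sqrt{sdp}+5\,sdp$.
\end{theorem}

\subsection{Technical Preliminaries}

We use two standard facts; see \cite{LLR95,T13}.

\begin{lemma}\label{lm:basic}
Given $f:V\to\R^m$, the best threshold cut of a coordinate of $f$ has sparsity at most $\E_G\|f(u)-f(v)\|_1/\E_H\|f(u)-f(v)\|_1$. If we first apply a Gaussian projection to $O(\log n)$ dimensions, we get a cut of sparsity at most $2\sqrt{\E_G\|f(u)-f(v)\|^2}/\E_H\|f(u)-f(v)\|$.
\end{lemma}

The next lemma is Bourgain's argument \cite{B85}, applied to a set of terminals as in \cite{G07}.

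\begin{lemma}\label{lm:bourgain}
Let $d$ be a semimetric on $V$, let $\emptyset\ne Z\subseteq V$, and let $L:=\lfloor\log_2|Z|\rfloor+1$. One can sample a 1-Lipschitz function $f:V\to\R$ such that, for all $u,v$,
\[ \E|f(u)-f(v)|\ge\frac{m_Z(u,v)}{12L},\quad\mbox{where}\quad m_Z(u,v):=\left(\frac{d(u,v)}2-\min\{d(u,Z),d(v,Z)\}\right)_+ . \]
\end{lemma}

\begin{proof}
Choose $j\in\{1,\ldots,L\}$ uniformly, and put each point of $Z$ in a set $A$ independently with probability $2^{-j}$. Let $f=d(\cdot,A)$, or $f=0$ if $A$ is empty. Suppose that $\min\{d(u,Z),d(v,Z)\}\le t<d(u,v)/2$. The balls of radius $t$ around $u$ and $v$ meet $Z$ in disjoint sets, and the larger of these has some size $m\ge1$. With probability $1/L$ we have $2^{j-1}\le m<2^j$. Then $A$ meets the larger set with probability at least $1/3$ and, independently, misses the other with probability at least $1/4$. In that event $t$ lies between $f(u)$ and $f(v)$. Now integrate over $t$.
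\end{proof}

\begin{lemma}\label{lm:part}
For $r>0$ and $0<\beta<1/2$, every finite subset of Euclidean space has a random partition with the following properties. Any $x,y$ are separated with probability $O(\|x-y\|\sqrt{\log(1/\beta)/r})$. If $\|x-y\|^2>r$, they are in the same part with probability at most $\beta$.
\end{lemma}

\begin{proof}
A normalized Gaussian projection to $m=O(\log(1/\beta))$ dimensions does not increase any distance in expectation, and it shrinks a given distance by a factor of two or more with probability at most $\beta$. By \cite{CCGGP98}, a finite subset of $\R^m$ has a random partition into sets of diameter at most $D$ that separates $x,y$ with probability $O(\sqrt m\,\|x-y\|/D)$. Apply this to the projected points with $D=\sqrt r/2$.
\end{proof}

\subsection{Proof of Theorem \protect\ref{th:main}}

We first show that, if no partition has large spread, then any semimetric can be rounded. We grow moats as in the Steiner forest algorithms of \cite{AKR95,GW95a}, except that only the part with the most outgoing demand grows.

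\begin{lemma}\label{lm:moat}
Let $d$ be a semimetric and let $\cP_0$ be a partition whose parts have diameter zero. Suppose that every partition of positive weight that is equal to or coarser than $\cP_0$ has spread at most $k$. Then one can find in polynomial time a nonnegative combination $\ell(u,v)=\sum_Sy_S|1_S(u)-1_S(v)|$ of at most $n$ cuts such that $\ell\le d$ and $\E_H\ell\ge\E_Hd/(2k)$.
\end{lemma}

\begin{proof}
Start from $\cP_0$ and $y=0$. Call a pair {\em tight} if $\ell=d$ on it. While the current partition has positive weight, choose a part $P$ that maximizes $H(P)$, and increase $y_P$ at unit speed until some pair $u\in P$, $v\notin P$ is tight. This may take zero time. Record that pair, and merge $P$ with the part containing $v$. Throughout, $\ell\le d$ and tight pairs stay tight.

The recorded pairs, together with a spanning tree of each part of $\cP_0$, form a forest of tight pairs. Every set that has ever been a part spans a subtree, so a path in the forest crosses its boundary at most twice. If $u,v$ are in one part at time $t$, then summing along the path between them gives $d(u,v)\le2\sum_Sy_S=2t$. Hence $u,v$ are separated at all times before $d(u,v)/2$. If $\cP_t$ is the partition and $P_t$ is the growing part at time $t$, then
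\[ \E_H\ell=\int H(P_t)\,dt\ \ge\ \frac1k\int w(\cP_t)\,dt\ \ge\ \frac{\E_Hd}{2k} . \]
\end{proof}

A bound on $\kappa$ controls only partitions of small weight, so we need such a partition to start from. The next lemma provides one, and it is here that we use the Euclidean structure of the solution.

\begin{lemma}\label{lm:core}
There is an absolute constant $0<c\le1/5$ for which the following holds. Let $k\ge2$ satisfy $k>\kappa(H)$, and put $r:=k\sqrt{\log_2k}$ and $\beta:=1/(400k^4)$. Let $d(u,v)=\|\bx_u-\bx_v\|^2$ satisfy $\E_H\sqrt d\le c/\sqrt r$. Let $B$ be a nonempty set such that $H(B)\le1/(4k^2)$, and such that $\nu\{v:d(u,v)\le r\}\le\beta$ for all $u\notin B$.

Then the partition into $B$ and singletons has weight at most $1/k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm:part} to $V-B$. The expected demand between different parts is $O(c\sqrt{\log k}/r)$, which is at most $1/(12k)$ if $c$ is small enough. The expectation of $\sum_Q\nu(Q)^2$ over the parts $Q$ is at most $2\beta$, because the pairs with $d\le r$ contribute at most $\beta$, and so do the others. By Markov's inequality, some outcome has both quantities within three times these bounds. Adding $B$ as a part, we get a partition of weight at most $1/(4k)+1/(4k^2)<1/(2k)$ in which every part $Q\ne B$ has $\nu(Q)\le\sqrt{6\beta}\le1/(8k^2)$.

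Break the parts other than $B$ into singletons, one part at a time. Each step adds at most $1/(8k^2)$ to the weight. If the final weight exceeded $1/k$, then some intermediate partition would have weight in $[1/(2k),1/k]$. All its parts satisfy $H(P)\le1/(4k^2)$, so its spread would be at least $2k$. This contradicts $\kappa(H)<k$.
\end{proof}

\begin{proof}[Of Theorem \ref{th:main}]
Let $d$ be an optimal solution, with $\E_Hd=1$ and $\E_Gd=\epsilon$. By trying all powers of two, we may assume that we know $k\ge2$ with $\kappa<k\le2\kappa$. Let $c,r,\beta$ be as in Lemma \ref{lm:core}. If $\E_H\sqrt d>c/\sqrt r$, then Lemma \ref{lm:basic} gives sparsity $O(\sqrt{r\epsilon})$, as in \cite{T13}, and we are done. So assume that $\E_H\sqrt d\le c/\sqrt r$.

Take a maximal family of disjoint $d$-balls of radius $r$ and $\nu$-measure at least $\beta$, and let $Z$ be the set of their centers. If there is no such ball, let $Z$ consist of any one vertex. Then $|Z|\le1/\beta$, and the ball of radius $r$ around any $u$ with $d(u,Z)>2r$ has measure less than $\beta$. Put $B_t:=\{v:d(v,Z)\le t\}$.

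Suppose that $H(B_t)>1/(4k^2)$ for all $t\in[2r,3r]$. Then the 1-Lipschitz function $f=d(\cdot,Z)$ has $\E_H|f(u)-f(v)|\ge r/(4k^2)\ge1/(4k)$, and it gives sparsity at most $4k\epsilon$.

Otherwise Lemma \ref{lm:core} applies to $B=B_t$ for some $t\in[2r,3r]$. The partition $\cP_0$ into $B$ and singletons then has weight at most $1/k<1/\kappa$, and so do its coarsenings. Hence all of them that have positive weight have spread at most $\kappa$. Consider the semimetric obtained by contracting $B$,
\[ d_B(u,v):=\min\{d(u,v),\ d(u,B)+d(v,B)\} . \]
We claim that, for every pair,
\begin{equation}\label{eq:split} d\le d_B+2m_Z+\min\{d,6r\} . \end{equation}
This is clear if $d_B=d$ or $d\le6r$. In the remaining case,
\[ d_B(u,v)\ge d(u,Z)+d(v,Z)-6r\ge d(u,v)-2m_Z(u,v)-6r . \]
Now $\E_H\min\{d,6r\}\le\sqrt{6r}\,\E_H\sqrt d\le1/2$, so \eqref{eq:split} implies that $\E_Hd_B\ge1/4$ or $\E_Hm_Z\ge1/8$. In the first case, Lemma \ref{lm:moat} applied to $d_B\le d$ gives sparsity at most $8k\epsilon$. In the second case we sample from Lemma \ref{lm:bourgain}. The quantity $\E_H|f(u)-f(v)|$ lies in $[0,1]$ and has expectation $\Omega(1/\log k)$, so the best of polynomially many samples gives sparsity $O(\epsilon\log k)$.

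The bound on $C_{sdp}$ follows because $\min\{1,\kappa\epsilon\}\le\sqrt{\kappa\epsilon}$.
\end{proof}

\subsection{Proof of Theorem \protect\ref{th:one}}

If none of the functions $d(z,\cdot)$ gives a good cut, then most of the vectors are nearly orthogonal and have nearly the same length. Hyperplane rounding \cite{GW95b} then separates about half of the demand. We damp it near the origin, where it would cut short edges too often, and the triangle inequalities pay for the damping.

\medskip
\begin{proof}[Of Theorem \ref{th:one}]
Let $H=\mu\otimes\mu$, and let $d(u,v)=\|\bx_u-\bx_v\|^2$ be an optimal solution, of cost $\epsilon$. Translate it so that $\E_\mu\bx_u=0$; then $\E_\mu\|\bx_u\|^2=1/2$. Define
\[ \Lambda:=\max_z\E_H|d(z,u)-d(z,v)|,\qquad h(u):=\E_{z\sim\mu}d(z,u)=\|\bx_u\|^2+\tfrac12 . \]
We have $\Lambda\ge1/n$, because $\sum_z|d(z,u)-d(z,v)|\ge d(u,v)$. The function $h$ is 1-Lipschitz for $d$ and has mean 1. By convexity,
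\begin{equation}\label{eq:conc} \E_H|d(u,v)-h(u)|\le\Lambda,\qquad \E_\mu|h(v)-1|\le\Lambda . \end{equation}
Put $\psi_u:=\min\{2\|\bx_u\|^2,1\}$, so that $|\psi_u-\psi_v|\le2d(u,v)$. For a standard Gaussian vector $g$, let $f(u):=\psi_u\cdot{\rm sign}\langle g,\bx_u\rangle$. Write $\theta$ for the angle between $\bx_u$ and $\bx_v$ (arbitrary if one of them is zero), and $m:=\min\{\psi_u,\psi_v\}\le2\|\bx_u\|\|\bx_v\|$. Then
\[ \ell(u,v):=\E_g|f(u)-f(v)|=|\psi_u-\psi_v|+\frac{2\theta}\pi m . \]

For an upper bound, note that $d(u,v)\ge4\|\bx_u\|\|\bx_v\|\sin^2(\theta/2)\ge2m\sin^2(\theta/2)$. Since $m\le1$, and $\arcsin t\le t+(\pi/2-1)t^2$ on $[0,1]$, we get
\[ \ell\le\frac{2\sqrt2}\pi\sqrt d+\left(3-\frac2\pi\right)d,\qquad\mbox{and so}\qquad \E_G\ell\le\frac{2\sqrt2}\pi\sqrt\epsilon+\left(3-\frac2\pi\right)\epsilon . \]

For a lower bound, the inequality $1-2\theta/\pi\le(\cos\theta)_+$ gives
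\[ \ell(u,v)=\max\{\psi_u,\psi_v\}-\left(1-\frac{2\theta}\pi\right)m\ \ge\ \psi_u-2\langle\bx_u,\bx_v\rangle_+ . \]
By \eqref{eq:conc}, $\E_\mu(1-\psi_u)=2\E_\mu(1-h)_+=\E_\mu|h-1|\le\Lambda$. The quantity $2\langle\bx_u,\bx_v\rangle=(h(u)-d(u,v))+(h(v)-1)$ has mean zero under $H$ and mean absolute value at most $2\Lambda$, so its positive part has mean at most $\Lambda$. Thus $\E_H\ell\ge1-2\Lambda$.

Since $|f|\le1$, polynomially many samples of $f$ give an $\ell_1$ metric that is within $\xi:=1/(20n^2)$ of $\ell$ on every pair. Apply Lemma \ref{lm:basic} to this metric and to each function $d(z,\cdot)$, and let $s$ be the least sparsity found. Then $s\Lambda\le\epsilon$, hence $s\le n\epsilon$, and
\[ s(1-2\Lambda-\xi)\le\E_G\ell+\xi . \]
If $\epsilon\le1/(4n^2)$, then $s\le n\epsilon\le\sqrt\epsilon/2$. Otherwise $(1+s)\xi\le\epsilon/4$, and
\[ s\le\frac{2\sqrt2}\pi\sqrt\epsilon+\left(5-\frac2\pi+\frac14\right)\epsilon . \]
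\end{proof}

The same proof gives a simple bound that is better for large $\epsilon$. By \eqref{eq:conc}, $\E_H\sqrt d\ge\E_H\min\{d,1\}=1-\frac12\E_H|d-1|\ge1-\Lambda$. Since $\sqrt d$ embeds isometrically in $\ell_1$, every rank-1 instance satisfies $\sigma\le\sqrt{sdp}+sdp$.

\subsection{Some Examples}

{\em Rank-1 graphs} have $\kappa\le2$. If $w(\cP)=1-\sum_P\mu(P)^2<1/2$, then some part has measure $p>1/2$, and its boundary is $2p(1-p)\ge1-p\ge w(\cP)/2$.

{\em Small-set expanders.} Suppose that $H(S)\ge\phi\,\nu(S)$ whenever $\nu(S)\le\delta$, where $\phi\le1$. Then $\kappa\le2/(\phi\delta)$. Indeed, let $w(\cP)<\phi\delta/2$, and let $U$ be the union of the parts of measure at most $\delta$. Then $\nu(U)\le2w(\cP)/\phi\le\delta$. There are at most $1/\delta$ other parts, and their boundaries add up to some $\Sigma\ge H(U)\ge\phi\,\nu(U)$. Hence $w(\cP)\le\Sigma+\nu(U)\le2\Sigma/\phi$.

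{\em Graphs of bounded spread.} If $H$ has a vertex cover of size $t$, then every partition has spread at most $t$. If the edge weights are proportional to distinct powers of two, then every partition has spread at most 2, as one sees from the heaviest separated edge.

{\em Averages.} The average of $t$ graphs with $\kappa\le K$ has $\kappa\le tK$. A partition of weight less than $1/(tK)$ has weight less than $1/K$ in each of the graphs, and we use the graph in which its weight is largest.

\section{Laplacian Systems, Max Flow, and Nearly-Linear Time}

Here $G$ has $m$ edges, $H=\mu\otimes\mu$ is specified by $\mu$, and the weights before normalization are integers bounded by $n^{O(1)}$. We count operations on real numbers, and {\em nearly-linear} means $(m+n)(\log n)^{O(1)}$.

\begin{theorem}\label{th:fast}
Given $G$ and $\mu$, one can find a cut of sparsity $O(\sqrt{opt}+opt)$ in nearly-linear time.
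\end{theorem}

If $\mu$ meets two components of $G$, then $opt=0$. Otherwise we discard the components that it does not meet, since the proof only needs $G$ to have total weight at most 1. So assume that $G$ is connected, and let $L$ be its Laplacian, scaled so that $x^TLx=\E_G(x_u-x_v)^2$. Each of the following objects can be computed in nearly-linear time.
\begin{enumerate}
\item[(i)] A graph $F$ with $O(n)$ edges $e$, of weights $F_e$, whose cut values satisfy $H(S)/2\le F(S)\le H(S)$ for all $S$. This is the sparsifier of product demand graphs in \cite{KLPSS16}. In particular, $\sum_eF_e\le1$.
\item[(ii)] An $n\times n$ operator $C$ with $L^+\preceq CC^T\preceq3L^+$, such that $C$ and $C^T$ can be applied in nearly-linear time. It comes from the approximate Cholesky factorization of \cite{KS16}.
\item[(iii)] Given $b\in\R^V$ with $b(V)=0$, a cut $T$ that maximizes $|b(T)|/G(T)$ to within a factor of 2. This is an approximate maximum flow computation \cite{S13,P16}.
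\end{enumerate}

We decrease the demands until the spectral relaxation certifies that what is left has no sparse cut. If much demand is removed, we obtain a good Euclidean embedding. If little is removed, the removed demand points to the optimal cut, and one flow computation finds a comparable cut. Orecchia and Vishnoi \cite{OV11} use a similar alternative for balanced separators. The potential function is borrowed from filtering algorithms in robust statistics \cite{DKPP22}, and the flow step resembles the cut improvement of \cite{AL08}.

\begin{lemma}\label{lm:filter}
Given $\lambda\ge n^{-O(1)}$, one can find in nearly-linear time vectors $\bx_v$ of dimension $O(\log^3n)$ with the following property. Put $d(u,v):=\|\bx_u-\bx_v\|^2$, $c_e:=F_e\exp(-d(e))$ and $\Delta:=\sum_e(F_e-c_e)$. Then $\E_Gd\le24\Delta/\lambda$, and the $c$-weight of every cut $S$ is at most $4\lambda G(S)$.
\end{lemma}

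\begin{proof}
For $e=\{u,v\}$ put $p_e:=C^T(1_u-1_v)$; then $\|p_e\|\le n^{O(1)}$. Let $q:=2\lceil\log_2n\rceil$. We start with $c=F$ and work in rounds. In each round, let $B:=\sum_ec_ep_ep_e^T$. Compute $y_j:=B^{q/2}g_j/\sqrt J$ for $J=O(\log n)$ fresh standard Gaussian vectors $g_j$, and put
\[ \tau_e:=\sum_j\langle p_e,y_j\rangle^2,\qquad N:=\sum_j\|y_j\|^2 . \]
This takes nearly-linear time. With high probability, these numbers are within a factor $1\pm1/3$ of $p_e^TB^qp_e$ and of $\tr B^q$, respectively.

If $\sum_ec_e\tau_e\le\lambda N$, we stop. In this case $\tr B^{q+1}\le2\lambda\,\tr B^q$, and H\"older's inequality gives $\|B\|\le2\lambda n^{1/(q+1)}\le4\lambda$. Since $L^+\preceq CC^T$, the Laplacian of $c$ is at most $4\lambda L$, which proves the claim about cuts.

Otherwise $\|B\|>\lambda/2$. We replace $c_e$ by $c'_e:=c_e\exp(-\eta\tau_e)$, where $\eta$ is the least integer power of $1.1$ for which $\sum c'_e\tau_e\le\frac14\sum c_e\tau_e$. Since $\exp(-x)-\exp(-1.1x)\le1/8$ for $x\ge0$, we also have $\sum c'_e\tau_e\ge\frac18\sum c_e\tau_e$. The weight removed in the round is therefore
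\begin{equation}\label{eq:removed} \sum_e(c_e-c'_e)\ \ge\ \eta\sum_ec'_e\tau_e\ \ge\ \eta\lambda N/8 . \end{equation}
In particular $n^{-O(1)}/N\le1/\max_e\tau_e\le\eta\le8/(\lambda N)$, so $\eta$ is found among $O(\log n)$ candidates.

The new matrix satisfies $0\preceq B'\preceq B$. If $z$ is a unit eigenvector of $B'$ with eigenvalue $a$, then $z^TB^qz\ge(z^TBz)^q\ge a^q$. Summing over an eigenbasis,
\[ \tr (B')^{q+1}\le\tr(B'B^q)\le\frac32\sum_ec'_e\tau_e\le\frac38\sum_ec_e\tau_e\le\frac12\tr B^{q+1} . \]
The potential $\tr B^{q+1}$ starts below $n^{O(q)}$ and exceeds $(\lambda/2)^{q+1}$ until we stop, so there are $O(\log^2n)$ rounds.

Let $\bx_v$ list the $v$-th entries of the vectors $\sqrt\eta\,Cy_j$, over all $j$ and all rounds but the last. Then $d(e)$ is the sum of $\eta\tau_e$ over the rounds, so the final weights are $F_e\exp(-d(e))$. Finally $C^TLC\preceq3I$, so $\E_Gd\le3\sum\eta N\le24\Delta/\lambda$ by \eqref{eq:removed}.
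\end{proof}

\begin{proof}[Of Theorem \ref{th:fast}]
By trying $O(\log n)$ values, we may assume that we know $\epsilon\in[opt,2\,opt]$. Apply Lemma \ref{lm:filter} with $\lambda=1/(16\epsilon)$.

Suppose that $\Delta\ge1/16$. Since $\sqrt x\ge1-\exp(-x)$, we have $\sum_eF_e\sqrt{d(e)}\ge\Delta$. Lemma \ref{lm:basic}, with $F$ as the demand graph, gives a cut with
\[ G(S)/H(S)\le G(S)/F(S)\le2\sqrt{24/(\lambda\Delta)}=O(\sqrt\epsilon) . \]

Suppose that $\Delta<1/16$. Let $\alpha(v)$ be the weight removed from the edges at $v$, and put $b:=\alpha-2\Delta\mu$. Then $b(V)=0$. Also $0\le\alpha(v)\le H(\{v\})\le2\mu(v)$, so $|b|\le2\mu$, and every $T$ satisfies
\[ |b(T)|\le2\min\{\mu(T),1-\mu(T)\}\le2H(T) . \]
Let $S$ be an optimal cut with $\mu(S)\le1/2$. Its $F$-weight is at least $H(S)/2$, and its $c$-weight is at most $4\lambda G(S)\le H(S)/4$. So $\alpha(S)\ge H(S)/4$, and $b(S)\ge H(S)/4-\mu(S)/8\ge H(S)/8$. By (iii) we find $T$ with $|b(T)|/G(T)\ge1/(16\,opt)$, and this cut has sparsity at most $32\,opt$.
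\end{proof}

\section{Integrality Gap Instances and Hardness}

We first show that a demand graph with large $\kappa$ can simulate uniform demands. This yields the characterizations. We then build instances that match the constants in Theorems \ref{th:main} and \ref{th:one}.

\subsection{Demand Graphs with Large $\kappa$}

Let $K_N$ be the uniform distribution on $[N]\times[N]$. Let $g(N)$ be the supremum of $\sigma/sdp$ over instances with uniform demands and at most $N$ vertices. Devanur et al.\ \cite{DKSV06} proved that $g(N)=\Omega(\log\log N)$.\footnote{Two recent preprints \cite{O26a,O26b} state that $g(N)\ge(\log N)^{1/2-o(1)}$ along a sequence of $N$, and that uniform sparsest cut is NP-hard to approximate within any constant. They would strengthen the consequences of Theorems \ref{th:nec} and \ref{th:hard}. Our proofs use neither.}

\begin{theorem}\label{th:nec}
If $N\ge2$ and $\kappa(H)\ge8N^4$, then $C_{sdp}(H)=\Omega(\sqrt{g(N)})$. Consequently, the Goemans-Linial relaxation has a Cheeger-type rounding on a family of demand graphs if and only if $\kappa$ is bounded on the family.
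\end{theorem}

\begin{lemma}\label{lm:plant}
Let $\chi$ map $V$ to a disjoint set $V_0$, and let $H_0$ be the image of $H$ under $\chi$. Let $G_0$ be an unnormalized graph on $V_0$ of total weight $A$. Obtain $G$ from $G_0$ by setting $G(v,\chi(v))=G(\chi(v),v)=\nu(v)$ for all $v\in V$, and then dividing all weights by $A+2$.
\begin{enumerate}
\item[(a)] If $G(S)<H(S)/(A+2)$, then $T=S\cap V_0$ satisfies $G_0(T)<H_0(T)$.
\item[(b)] A cut of $V_0$, or a solution of one of the relaxations on $V_0$, with distance function $d$, extends to one for $(G,H)$ of cost at most $\frac12\sum_{i,j}G_0(i,j)d(i,j)/\E_{H_0}d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the set of those $v$ that $S$ separates from $\chi(v)$. Then $H(S)\le H_0(T)+2\nu(D)$, while $(A+2)G(S)=G_0(T)+2\nu(D)$. This gives (a). For (b), place each $v$ at $\chi(v)$.
\end{proof}

\begin{lemma}\label{lm:color}
Let $\cP$ have weight $w$ and spread at least $8N^4$. Let $\chi$ give the parts independent uniform colors in $[N]$. With probability at least $1/2$, we have $\frac w2K_N(i,j)\le H_0(i,j)\le\frac{3w}2K_N(i,j)$ for all $i\ne j$.
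\end{lemma}

\begin{proof}
$H_0(i,j)$ is a weighted sum of indicators, one for each ordered pair of distinct parts, and its mean is $w/N^2$. Two indicators are independent unless they share a part, in which case their covariance is at most $1/N^2$. So the variance is at most $N^{-2}\sum_PH(P)^2\le2w^2/(N^2\spr(\cP))$. By Chebyshev's inequality, each of the $\binom N2$ pairs fails with probability at most $8N^2/\spr(\cP)\le1/N^2$.
\end{proof}

\begin{proof}[Of Theorem \ref{th:nec}]
Decreasing $N$ if necessary, take $G_1$ such that $(G_1,K_N)$ has integrality gap $g$, where $g$ is at least half of the original $g(N)$. Scale $G_1$ so that $\min_TG_1(T)/K_N(T)=1$. Then lower every weight that exceeds 1 to 1. This preserves $G_1(T)\ge K_N(T)$ for all $T$, and it leaves total weight at most $N^2$.

Take a partition with weight $w\le1/(8N^4)$ and spread at least $8N^4$, and color it by Lemma \ref{lm:color}. Apply Lemma \ref{lm:plant} with $G_0=\frac{3w}2G_1$. Here $A\le1$, and $G_0(T)\ge H_0(T)$ for all $T$. Thus $\sigma(G,H)\ge1/3$ by (a), and $sdp(G,H)\le3/(2g)$ by (b). The last assertion follows from $g(N)\to\infty$ and Theorem \ref{th:main}.
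\end{proof}

The same construction is also a reduction.

\begin{theorem}\label{th:hard}
Suppose that, in time $N^{O(1)}$, one can construct a graph $H_N$ and a partition showing that $\kappa(H_N)\ge8N^4$. Suppose that, for a constant $\delta>0$, a polynomial time algorithm finds a cut of sparsity less than $1/3$ in every instance $(G,H_N)$ with $opt\le\delta$. Then uniform sparsest cut has a randomized polynomial time $4/\delta$-approximation.
\end{theorem}

\begin{proof}
Let $G_1$ be a connected graph on $[N]$. By trying powers of two, scale it so that $\min_TG_1(T)/K_N(T)\in[\delta/4,\delta/2]$. Lower its weights and build $G$ as above. Then $opt\le\delta$ by (b). By (a), the algorithm yields $T$ with $G_1(T)<K_N(T)\le1$. Such a cut crosses no edge whose weight was lowered, so it is a $4/\delta$-approximation.
\end{proof}

\subsection{The Leighton-Rao and Spectral Relaxations}

Let $s(H)$ be the largest spread of a partition, and let $h(H)$ be the smallest nonzero value of $H(S)$.

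\begin{theorem}\label{th:others}
For a family of demand graphs, the following are equivalent: $s(H)$ is bounded; $\sup_G\sigma/lp$ is bounded; $C_{lp}(H)$ is bounded. For every $H$, we have $C_{spec}(H)=\Theta(1/\sqrt{h(H)})$.
\end{theorem}

\begin{proof}
Lemma \ref{lm:moat}, started from singletons, gives $\sigma\le2s(H)\cdot lp$. A bound on $\sigma/lp$ is also a bound on $C_{lp}^2$. Now let $s(H)\ge8N^4$. Let $G_1$ be a bounded-degree expander on $[N]$, scaled so that $\min_TG_1(T)/K_N(T)=1$, and apply Lemmas \ref{lm:color} and \ref{lm:plant} with $G_0=\frac{3w}2G_1$. This time $A=O(1)$ whatever $w$ is. So $\sigma=\Omega(1)$, while the shortest-path metric of the expander gives $lp=O(1/\log N)$, as in \cite{LR99}.

Next let $h=h(H)$, and let $x$ be an optimal spectral solution. Let $M$ be the largest value of $|x_u-x_v|$ on an edge of $H$. Every threshold between the ends of that edge cuts demand at least $h$, so $\E_H|x_u-x_v|\ge hM$. Also $\E_H|x_u-x_v|\ge1/M$, because $\E_H(x_u-x_v)^2=1$. Hence $\E_H|x_u-x_v|\ge\sqrt h$, and $\sigma\le\sqrt{spec/h}$.

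Conversely, take $S$ with $H(S)=h$. Let $G_0$ be a path with $t=\lceil1/h\rceil$ edges, each of total weight $h$, and let $\chi$ send $S$ and $V-S$ to its two ends. Then $A\le2$, so $\sigma\ge1/4$. Placing the $i$-th vertex of the path at $i/t$ gives $spec\le1/(2t)\le h/2$.
\end{proof}

\subsection{Instances with Gaussian Sparsity}

The remaining lower bounds use one construction, a noisy product taken modulo permutations of the coordinates. Symmetrization is used for the same purpose in \cite{DKSV06,RST12}.

Fix $\epsilon\in(0,1)$, put $\rho:=1-\epsilon$, and let $\Phi$ be the standard normal distribution function. Let $J(x,y)$ be the probability that two $\rho$-correlated standard Gaussians are at most $\Phi^{-1}(x)$ and $\Phi^{-1}(y)$, respectively. A Gaussian halfspace of measure $p$ has sparsity
\[ Q_\epsilon(p):=\frac{p-J(p,p)}{p(1-p)} . \]

\begin{lemma}\label{lm:gauss}
For all $p$, we have $1\ge Q_\epsilon(p)=Q_\epsilon(1-p)\ge\frac2\pi\arccos(1-\epsilon)\ge\frac{2\sqrt2}\pi\sqrt\epsilon$. If $\epsilon$ is small and $p\le\epsilon^{1/4}$, then $Q_\epsilon(p)=\Omega(\sqrt{\epsilon\log(1/\epsilon)})$.
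\end{lemma}

\begin{proof}
Let $t=\Phi^{-1}(p)$. As the correlation $r$ goes from 0 to 1, $J(p,p)$ goes from $p^2$ to $p$, and its derivative is the joint density $e^{-t^2/(1+r)}/(2\pi\sqrt{1-r^2})$. Thus
\[ Q_\epsilon(p)=\frac{\int_{1-\epsilon}^1a_t(r)\,dr}{\int_0^1a_t(r)\,dr},\qquad a_t(r):=\frac1{\sqrt{1-r^2}}\exp\left(-\frac{t^2}2\cdot\frac{1-r}{1+r}\right) . \]
If $|t'|>|t|$, then $a_{t'}/a_t$ increases with $r$. So $Q_\epsilon$ increases with $|t|$, and at $t=0$ it equals $\frac2\pi\arccos(1-\epsilon)$. At $p=\epsilon^{1/4}$ we have $t^2=\Theta(\log(1/\epsilon))$. There the numerator is $\Omega(\sqrt\epsilon)$, and the denominator is at most $\int_0^\infty x^{-1/2}e^{-t^2x/4}dx=O(1/|t|)$.
\end{proof}

Let $X$ be a symmetric stochastic matrix on a finite set $\Omega$ with uniform measure $\omega$, and let $R$ be an integer. Inner products and norms of functions are taken with respect to uniform probability measures.

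The vertices of our graph $G$ are the multisets of $R$ elements of $\Omega$. To sample an edge, draw $R$ independent pairs $(a_i,b_i)$ and join $\{a_1,\ldots,a_R\}$ to $\{b_1,\ldots,b_R\}$. Here $a_i$ is uniform. With probability $\rho$ the point $b_i$ is reached from $a_i$ by two steps of $X$, and otherwise it is uniform and independent. The demand graph is $\mu\otimes\mu$, where $\mu$ is the degree distribution of $G$.

A cut of measure $p$ is a symmetric function $f:\Omega^R\to\{0,1\}$ of mean $p$. Let $T$ be the operator that resamples each coordinate with probability $\epsilon$, and put $g:=X^{\otimes R}f$. The sparsity of the cut is
\begin{equation}\label{eq:sp} \frac{p-\langle g,Tg\rangle}{p(1-p)} . \end{equation}

\begin{lemma}\label{lm:sound}
For all $\epsilon,\gamma\in(0,1)$ there is $M\ge1$ with the following property. Suppose that $\langle1_A,X1_A\rangle\le1/(MR)$ for every $A\subseteq\Omega$ with $\omega(A)\le M/R$. Then every symmetric $f:\Omega^R\to\{0,1\}$ of mean $p$ satisfies $\langle g,Tg\rangle\le J(p,p)+\gamma$.
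\end{lemma}

\begin{proof}
We show that $g$ has small martingale increments, and then follow the induction of De, Mossel and Neeman \cite{DMN13}. Put $\zeta:=\gamma\epsilon/10$ and $q:=\lceil(1-\zeta)R\rceil$. Let $f_i,g_i$ be the conditional expectations of $f,g$ given the first $i$ coordinates.

In the Efron-Stein decomposition $g=\sum_Ig^I$ we have $\langle g,Tg\rangle=\sum_I\rho^{|I|}\|g^I\|^2$, and $\|g^I\|$ depends only on $|I|$. At most a $\zeta j$ fraction of the sets of size $j$ are not contained in $[q]$. Hence
\begin{equation}\label{eq:tail} \langle g,Tg\rangle-\langle g_q,Tg_q\rangle\le\zeta\max_j j\rho^j\le\zeta/\epsilon . \end{equation}

Fix $i\le q$ and $a_1,\ldots,a_{i-1}$, and regard $f_i-f_{i-1}$ as a function $h$ of the $i$-th coordinate. Then $|h|\le1$. By symmetry, $h(a_i),\ldots,h(a_R)$ are orthogonal components of the restriction of $f$, so $\|h\|^2\le1/(\zeta R)$. Put $\lambda:=M^{-1/3}$, $A:=\{|h|>\lambda/2\}$ and $B:=\{|Xh|>\lambda\}$. For large $M$ we have $\omega(A\cup B)\le5/(\lambda^2\zeta R)\le M/R$. On $B$ we have $X1_A\ge\lambda/2$, so the hypothesis, applied to $A\cup B$, gives $\omega(B)\le2/(\lambda MR)$. Therefore
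\[ \E|Xh|^3\le\lambda\|h\|^2+\omega(B)\le\frac1R\left(\frac\lambda\zeta+\frac2{\lambda M}\right) . \]
Now $g_i-g_{i-1}=X^{\otimes i}(f_i-f_{i-1})$, and applying $X$ to the first $i-1$ coordinates does not increase third moments. So
\begin{equation}\label{eq:third} \sum_{i\le q}\E|g_i-g_{i-1}|^3\le M^{-1/3}/\zeta+2M^{-2/3} . \end{equation}

Put $u_i:=\zeta+(1-2\zeta)g_i$, and let $(a,b)$ be a pair of strings distributed as one step of $T$. Condition on their first $i-1$ coordinates, and expand $J(u_i(a),u_i(b))$ around $(x,y)=(u_{i-1}(a),u_{i-1}(b))$. The increments are functions $\alpha(a_i),\beta(b_i)$ of mean zero, with $\E\alpha(a_i)\beta(b_i)=\rho\langle\alpha,\beta\rangle$. Write $x=\Phi(s)$ and $y=\Phi(t)$, and let $D$ be the joint Gaussian density at $(s,t)$. Differentiating $J_x=\Phi((t-\rho s)/\sqrt{1-\rho^2})$ and the analogous formula for $J_y$ gives
\[ J_{xx}=-\frac{\rho D}{\Phi'(s)^2},\qquad J_{xy}=\frac D{\Phi'(s)\Phi'(t)},\qquad J_{yy}=-\frac{\rho D}{\Phi'(t)^2} . \]
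The first-order term has mean zero, and the second-order term has mean
\[ -\frac{\rho D}2\left\|\frac\alpha{\Phi'(s)}-\frac\beta{\Phi'(t)}\right\|^2\le0 . \]
The third derivatives of $J$ on $[\zeta,1-\zeta]^2$ are bounded in terms of $\epsilon$ and $\zeta$. Summing over $i$, and using \eqref{eq:third} and $J(x,y)\ge xy$, we get for large $M$
\[ \langle u_q,Tu_q\rangle\le\E J(u_q(a),u_q(b))\le J(u_0,u_0)+\gamma/2 . \]
Finally $|u_i-g_i|\le\zeta$, and $J$ is 1-Lipschitz in each variable. Together with \eqref{eq:tail}, this gives $\langle g,Tg\rangle\le J(p,p)+\gamma/2+4\zeta+\zeta/\epsilon\le J(p,p)+\gamma$.
\end{proof}

\subsection{The Semidefinite Programming Relaxation}

\begin{theorem}\label{th:gap}
For all $\epsilon,\gamma\in(0,1)$ there is a graph $G$, with degree distribution $\mu$, such that $sdp(G,\mu\otimes\mu)\le\epsilon+\gamma$ and every cut $S$ has sparsity at least
\[ (1-\gamma)\,Q_\epsilon(\mu(S))\ \ge\ (1-\gamma)\frac{2\sqrt2}\pi\sqrt\epsilon . \]
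\end{theorem}

\begin{proof}
Use the construction above with $\Omega=\{\pm1/\sqrt m\}^m$, and let $X$ flip each sign independently with probability $(1-\theta)/2$. We choose, in this order, a large even integer $t$, a number $\theta<1$ close to 1, a large $R$, and a large $m$.

{\em Cuts.} We may assume that $p\le1/2$. Hypercontractivity \cite[Chapter 9]{OD14} gives $\langle1_A,X1_A\rangle\le\omega(A)^{2/(1+\theta)}$ for all $A$, and also $\langle g,Tg\rangle\le\|g\|^2\le p^{2/(1+\theta^2)}$. By the second bound, \eqref{eq:sp} is at least $1-\gamma$ when $p$ is below some $p_0(\theta,\gamma)>0$. By the first, for any given $M$ the hypothesis of Lemma \ref{lm:sound} holds for all large $R$, independently of $m$. That lemma, with error $\gamma p_0Q_\epsilon(1/2)/2$, handles $p\ge p_0$.

{\em Vectors.} As in \cite{KV05,RS09}, high tensor powers supply the triangle inequalities. Call a multiset $A=\{a_1,\ldots,a_R\}$ {\em good} if $|\langle a_i,a_j\rangle|\le1/(10R)$ for all $i\ne j$. For good $A,B$ define
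\[ v_A:=\frac1{\sqrt R}\sum_ia_i^{\otimes t},\qquad W(A,B):=\min_\pi\frac1R\sum_i\left(1-\langle a_i,b_{\pi(i)}\rangle^t\right), \]
where $\pi$ ranges over permutations. The function $1-|\langle a,b\rangle|$ is a semimetric on $\Omega$, namely a multiple of the Hamming distance modulo sign. Composing it with the increasing concave function $1-(1-x)^t$ shows that $1-\langle a,b\rangle^t$ is a semimetric, and hence so is $W$.

The Gram matrix of a good $A$ has norm at most $1.1$, so $\sum_i\langle a_i,b\rangle^2\le1.1$ for all $b\in\Omega$. It follows that the pairs $(i,j)$ with $|\langle a_i,b_j\rangle|>3/4$ form a partial matching. It also follows that the other pairs contribute at most $\xi:=1.1\cdot(3/4)^{t-2}$ to $\langle v_A,v_B\rangle=\frac1R\sum_{i,j}\langle a_i,b_j\rangle^t$. All terms are nonnegative, so
\[ 1-W(A,B)\le\langle v_A,v_B\rangle\le1-W(A,B)+\xi . \]
Give all bad multisets the same new unit vector, orthogonal to the others. Let $W$ be 0 between bad multisets, and 1 between a good and a bad one. Then $W$ is still a semimetric, and $\frac12\|v_A-v_B\|^2$ is always within $\xi$ of $W(A,B)$. The function
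\[ d(A,B):=\tfrac12\|v_A-v_B\|^2+3\xi\cdot1_{A\ne B} \]
is a squared Euclidean distance. On distinct pairs it lies between $W+2\xi$ and $W+4\xi$, so it satisfies the triangle inequality.

As $m\to\infty$, almost every multiset is good, independent points of $\Omega$ are almost orthogonal, and points two steps of $X$ apart have inner product close to $\theta^2$. Hence $\E_{\mu\otimes\mu}d\ge1-o(1)$ and $\E_Gd\le\epsilon+(1-\theta^{2t})+4\xi+o(1)$. Our choice of parameters makes the ratio at most $\epsilon+\gamma$.
\end{proof}

To match Theorem \ref{th:main}, we mix $G$ into the demand graph, a device taken from \cite{T13}.

\begin{theorem}\label{th:tight}
There are graphs $H$ with arbitrarily large $\kappa=\kappa(H)$ for which $C_{sdp}(H)=\Omega(\kappa^{1/2}(\log2\kappa)^{1/4})$.
\end{theorem}

\begin{proof}
Take $G,\mu$ from Theorem \ref{th:gap} with $\gamma=\epsilon$ small, and let $H:=(1-\sqrt\epsilon)\,G+\sqrt\epsilon\,\mu\otimes\mu$. Then $\sigma(G,H)=\Omega(1)$ and $sdp(G,H)\le2\sqrt\epsilon$, so $C_{sdp}(H)=\Omega(\epsilon^{-1/4})$. By Theorem \ref{th:main}, $\kappa\to\infty$ as $\epsilon\to0$.

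By Lemma \ref{lm:gauss}, there is $\phi=\Theta(\sqrt{\epsilon\log(1/\epsilon)})$ such that $H(S)\ge\phi\,\mu(S)$ whenever $\mu(S)\le\epsilon^{1/4}$. Consider a partition of weight $w<\phi/2$. It must have a part $P$ with $\mu(P)>\epsilon^{1/4}$. If $\mu(P)\ge1-\epsilon^{1/4}$, then $H(P)\ge\phi(1-\mu(P))\ge\phi w/2$. Otherwise the rank-1 term gives $H(P)\ge\epsilon^{3/4}\ge\phi w$. Hence $\kappa\le2/\phi$, and so $\kappa^{1/2}(\log2\kappa)^{1/4}=O(\epsilon^{-1/4})$.
\end{proof}

\subsection{General Polynomial Time Algorithms}

The Small-Set Expansion Hypothesis \cite{RS10} states that for every $\eta>0$ there is $\delta>0$ for which the following problem is NP-hard. Given the random walk matrix $X$ of a regular graph on $\Omega$, distinguish between these cases:
\begin{itemize}
\item {\sc Yes}: some $A$ with $\omega(A)=\delta$ has $\langle1_A,X1_A\rangle\ge(1-\eta)\delta$.
\item {\sc No}: every $A$ with $\omega(A)=\delta$ has $\langle1_A,X1_A\rangle\le\eta\delta$.
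\end{itemize}

\begin{theorem}\label{th:sse}
Assume the Small-Set Expansion Hypothesis. Let $0<\epsilon'<1$ and $s<\frac2\pi\arccos(1-\epsilon')$. Then it is NP-hard, under Turing reductions, to find a cut of sparsity at most $s$ in a rank-1 instance with $opt\le\epsilon'$. In particular, for every $c<2\sqrt2/\pi$ it is NP-hard to achieve sparsity $c\sqrt{opt}+O(opt)$.
\end{theorem}

\begin{proof}
Fix $\epsilon<\epsilon'$ with $Q_\epsilon(1/2)>s$, and then a small $\tau>0$. Take $M$ from Lemma \ref{lm:sound} with $\gamma=\tau^3$, put $\eta:=\tau/(4M^3)$, and let $\delta$ be given by the hypothesis. We may assume that $\delta|\Omega|\ge2$.

In the {\sc No} case, every set $A$ of measure $\alpha\ge\delta$ has $\langle1_A,X1_A\rangle\le2\eta\alpha^2/\delta$. Indeed, a random subset of $A$ of measure $\delta$ contains any given pair with probability at least $\delta^2/(2\alpha^2)$. Taking $A=\Omega$ shows that {\sc No} instances exist only if $\delta\le2\eta\le\tau/2$. So $R:=\lfloor\tau/\delta\rfloor$ satisfies $\tau/2\le R\delta\le\tau$. We build $G,\mu$ from $X,R,\epsilon$, which takes polynomial time because $R$ is a constant.

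In the {\sc No} case, every $A$ with $\omega(A)\le M/R$ has $\langle1_A,X1_A\rangle\le2\eta M^2/(R^2\delta)\le1/(MR)$; a set of measure below $\delta$ is first enlarged. By Lemmas \ref{lm:gauss} and \ref{lm:sound}, every cut of measure in $[\tau^2,1-\tau^2]$ then has sparsity at least $Q_\epsilon(1/2)-2\tau$. It is enough to show that, in the {\sc Yes} case, an algorithm for the stated problem lets us find a cut of such measure and of sparsity $s+O(\tau)$.

Let $A$ be the set in the {\sc Yes} case, and let $S$ consist of the multisets that meet $A$. Then $(1-\tau)R\delta\le\mu(S)\le R\delta$, and
\[ G(S)\le2R\cdot\P[a_1\in A,\ b_1\notin A]\le2R\delta(\epsilon+2\eta) . \]
For a set $W$ with $\mu(W)<\tau^2$, let $\mu_W$ be $\mu$ conditioned on the complement of $W$. Since $\mu_W(S)=(1\pm O(\tau))R\delta$, the instance $(G,\mu_W\otimes\mu_W)$ has $opt\le\epsilon+O(\tau)\le\epsilon'$.

Start with $W=\emptyset$. Run the algorithm on $(G,\mu_W\otimes\mu_W)$ to get a cut $U$ of sparsity at most $s$, with $0<\mu_W(U)\le1/2$. If $\mu(U)\ge\tau^2$, output $U$. Its measure is at most $1/2+\tau^2$, and its sparsity for $\mu\otimes\mu$ is at most $s/(1-\tau^2)^2$. Otherwise add $U$ to $W$, and repeat as long as $\mu(W)<\tau^2$. If the loop ends in this way, then $\tau^2\le\mu(W)\le2\tau^2$, and summing over the iterations gives
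\[ G(W)\le\sum G(U)\le2s\,\mu(W)/(1-\tau^2) . \]
So $W$ has sparsity $s+O(\tau)$, and we output it.
\end{proof}

\end{document}
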